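\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb R\mathrm P}
\newcommand{\CP}{\mathbb C\mathrm P}
\newcommand{\HH}{\mathcal H}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\dist}{\operatorname{dist}}

\title{\bf The optimal stability dimension for spaces of algebraic maps between real projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $1\le m<n$. We prove that the inclusion of the space of algebraic maps $\RP^m\to\RP^n$ of degree $d$ in the corresponding component of the space of continuous maps is a homotopy equivalence up to dimension $(n-1)(d+1)-2m+1$, and that this number cannot be increased for any $m$, $n$ and $d$. The best previous bound, due to Kozlowski and Yamaguchi, was $(n-m)(d+1)-1$. It applied to the tuples of polynomials that represent the maps, and only to homology when $n=m+1$. We also find the optimal bound for maps prescribed on a hyperplane, which disproves the optimality conjecture of those authors for every $d\ge3$. Finally, we prove the conjecture of Adamaszek, Kozlowski and Yamaguchi that the spaces of tuples and the spaces of algebraic maps are homotopy equivalent.
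\end{abstract}

\section{Introduction.}

Algebraic maps of a fixed degree between two varieties often resemble all continuous maps in a range of dimensions that grows with the degree. Segal \cite{Se} discovered this for holomorphic maps from a Riemann surface to $\CP^n$, and Mostovoy \cite{Mo2,Mo3} proved it for maps $\CP^m\to\CP^n$. Here we determine the range exactly for maps between real projective spaces.

A map is a {\it homotopy} (resp.\ {\it homology}) {\it equivalence up to dimension $N$} if it induces isomorphisms on homotopy (resp.\ integral homology) groups in dimensions less than $N$ and an epimorphism in dimension $N$. Let $\tilde A_d(m,n)$ be the space of projective classes of $(n+1)$-tuples of real forms of degree $d$ in $m+1$ variables with no non-trivial common real zero. Let $j_d$ send such a class to the map $\RP^m\to\RP^n$ it defines, regarded as a point of the appropriate component of the mapping space. The first general result was the following.

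\begin{thm}[M. Adamaszek, A. Kozlowski, K. Yamaguchi, \cite{AKY}]\label{thm:AKY}
Let $2\le m<n$. Up to dimension $(n-m)(\lfloor\frac{d+1}{2}\rfloor+1)-1$, the map $j_d$ is a homotopy equivalence if $n\ge m+2$ and a homology equivalence if $n=m+1$.
\end{thm}

Mostovoy's truncated resolutions \cite{Mo3} later led to a bound about twice as large.

\begin{thm}[A. Kozlowski, K. Yamaguchi, \cite{KY1}]\label{thm:KY}
Theorem \ref{thm:AKY} holds with the dimension $(n-m)(d+1)-1$.
\end{thm}

Both theorems are proved with spectral sequences of Vassiliev type \cite{Va1}, first for maps with a prescribed restriction to a hyperplane. For such maps, the bound of Theorem \ref{thm:KY} is conjectured in \cite[\S1]{KY1} to be optimal. We show that the correct dimension is
\begin{equation}\label{eq:D}
D(d;m,n)=(n-1)(d+1)-2m+1=(n-m)(d+1)-1+(m-1)(d-1).
\end{equation}
It grows like $(n-1)d$, whatever $m$ is. For $n=m+1$, for instance, a homology equivalence up to dimension $d$ becomes a homotopy equivalence up to dimension $m(d-1)+1$. The lower bound \eqref{eq:D} was known for $m=1$ (\cite{KY0}, \cite{Mo1}, \cite{Ya}). For $d=1$ it is the classical comparison of a Stiefel manifold with a space of odd maps between spheres, due to Haefliger and Hirsch \cite{HH}.

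\paragraph{Overview of the paper.}
The results are stated in Section \ref{sec:results}. They fall into three parts.
\begin{itemize}
\item {\bf Finite-dimensional approximation.} We replace the coordinates of a map by forms of degree $d$ one at a time, an idea familiar from the method of removal of singularities of Gromov and Eliashberg \cite[\S2.1]{Gr}. Only the signs of a coordinate on the common zeros of the others matter. These signs can be matched by a form unless the zeros impose dependent conditions on forms. In Section \ref{sec:circuits} we bound the dimension of families of minimal dependent sets, and in Section \ref{sec:approx} we deduce the lower bound. The argument works directly with homotopies, so the case $n=m+1$ needs no separate treatment.
\item {\bf Optimality.} A form of degree $d$ cannot change sign more than $d$ times along a line. In Section \ref{sec:optimal} we turn this into a non-zero relative homology class of dimension $D(d;m,n)+1$.
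\item {\bf Subspaces of algebraic maps.} In Section \ref{sec:alg} we show that the spaces of tuples have the homotopy types of the spaces of maps they represent.
\end{itemize}
Quadratic maps prescribed on a hyperplane behave differently and are treated in the Appendix.

\section{Notation and statement of results.}\label{sec:results}

\subsection{Notation.}
Throughout, $1\le m<n$ and $d\ge1$. Apart from the meaning of $D(d;m,n)$, we keep the notation of \cite{AKY}.

\paragraph{Spaces of polynomials.}
Let $\HH_d$ be the space of real forms of degree $d$ in $z_0,\dots,z_m$. Let $A_d\subset\HH_d^{n+1}$ consist of the tuples $f=(f_0,\dots,f_n)$ with no non-trivial common real zero, so that $\tilde A_d(m,n)=A_d/\R^*$. The subspace $A_d(m,n)\subset A_d$ is defined by $f(1,0,\dots,0)=(1,0,\dots,0)$. For $m\ge2$ and $g\in A_d(m-1,n)$, the subspace $A_d(m,n;g)\subset A_d$ consists of the tuples that become $g$ when $z_m=0$.

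\paragraph{Continuous maps.}
Let $\Map_{[d]_2}(\RP^m,\RP^n)$ be the component of the mapping space whose elements induce multiplication by $d$ on $H_1(\ ;\Z/2)$. It contains the space $\Map^*_{[d]_2}(\RP^m,\RP^n)$ of based maps, and the space $F(m,n;g)\simeq\Omega^mS^n$ of maps that agree with $[g_0:\dots:g_n]$ on $\RP^{m-1}$. We have natural maps
\begin{gather*}
j_d:\tilde A_d(m,n)\to\Map_{[d]_2}(\RP^m,\RP^n),\qquad
i_d:A_d(m,n)\to\Map^*_{[d]_2}(\RP^m,\RP^n),\\
i_d':A_d(m,n;g)\to F(m,n;g).
\end{gather*}

\paragraph{Algebraic maps.}
The images of $j_d$ and $i_d$ are denoted by $\Alg_d(\RP^m,\RP^n)$ and $\Alg_d^*(\RP^m,\RP^n)$, and $\Alg_d(m,n;g)$ is the intersection of the latter with $F(m,n;g)$. These spaces carry the compact-open topology. The projections to them from the three spaces of polynomials are $\Gamma_d$, $\Psi_d$ and $\Psi_d'$, respectively.

\subsection{Finite-dimensional approximations.}

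\begin{thm}[{\bf Optimal approximation, free and basepointed case}]\label{thm:free}
The maps $j_d$ and $i_d$ are homotopy equivalences up to dimension $D(d;m,n)$. Their relative homology groups with coefficients in $\Z/2$ are non-zero in dimension $D(d;m,n)+1$. In particular, neither map is a homotopy or a homology equivalence up to dimension $D(d;m,n)+1$.
\end{thm}

\begin{thm}[{\bf Optimal approximation, restricted case}]\label{thm:res}
Let $m\ge2$ and $g\in A_d(m-1,n)$.
\begin{enumerate}
\item[{\rm(i)}] If $d\ne2$, all the conclusions of Theorem \ref{thm:free} hold for $i_d'$.
\item[{\rm(ii)}] The map $i_2'$ is a homotopy equivalence up to dimension $3(n-m)-1$. For $g=(z_0^2+\dots+z_{m-1}^2,0,\dots,0)$ it is not a homology equivalence up to dimension $3(n-m)$.
\end{enumerate}
\end{thm}

Thus the optimality conjecture of \cite{KY1}, read as a statement about bounds valid for all $g$, is true for $d\le2$ and false for every $d\ge3$. For $d=2$ the exact range depends on $g$, and we do not compute it for every $g$.

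\medskip\noindent{\bf Remarks.}
(1) For odd $n\ge3$, Vassiliev \cite{Va2} found the rational Poincar\'e polynomial of $A_2$ with $m=2$ to be $(1+t^n)(1+t^{3n-6}+t^{5n-9})$. The mapping space is rationally $S^n$, so the first extra class lies in dimension $3n-6=D(2;2,n)$, in agreement with Theorem \ref{thm:free}.

(2) In \cite{AKY} an isomorphism is asserted also in the top dimension of the range. For $d\ge2$ this is covered by Theorem \ref{thm:free}. For $d=1$ one cannot expect more than an epimorphism: $A_1(m,m+2;g)\simeq S^2$, and no map $S^2\to\Omega^mS^{m+2}$ is injective on $\pi_3$.

(3) The hypothesis $m<n$ cannot be dropped. If $m=n$ is odd, there are infinitely many homotopy classes of maps of each parity, while the semi-algebraic set $A_d$ has finitely many components.

\subsection{Subspaces of algebraic maps.}
The first assertion below is Conjecture 3.8 of the published version of \cite{AKY}; see \cite[\S3]{KY2}. A homology version is stated in the arXiv version of \cite{AKY}, and the case $m=1$ is treated in \cite{Mo1}, \cite{AKY} and \cite{KY2}.

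\begin{thm}\label{thm:alg}
The projections $\Gamma_d$ and $\Psi_d$ are homotopy equivalences. So is $\Psi_d'$, provided that $g_0,\dots,g_n$ have no common factor.
\end{thm}

\begin{cor}[{\bf Homotopy approximation by subspaces}]
All the conclusions of Theorem \ref{thm:free} hold for the inclusions
$$\Alg_d(\RP^m,\RP^n)\subset\Map_{[d]_2}(\RP^m,\RP^n),\qquad
\Alg^*_d(\RP^m,\RP^n)\subset\Map^*_{[d]_2}(\RP^m,\RP^n).$$
\end{cor}

\section{Dependent sets of points.}\label{sec:circuits}

Let $P_a$ be the space of polynomials of degree at most $a$ on $\R^m$, with $P_{-1}=0$. Dimensions of semi-algebraic sets are understood as in \cite{BCR}.

\medskip\noindent{\bf Definition.}
A finite set $X\subset\R^m$ is a {\it $\delta$-circuit} if the evaluations $\ev_x$, $x\in X$, form a minimal linearly dependent family of functionals on $P_\delta$. It then carries a relation $\theta_X=\sum\lambda_x\ev_x$ that vanishes on $P_\delta$. This relation is unique up to a scalar, and every $\lambda_x$ is non-zero. For a finite dimensional space $U$ of polynomials, let $h(X,U)$ be the rank of the map that sends $p\in U$ to its values and first derivatives at the points of $X$.

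\medskip
Circuits in $\RP^m$ are defined in the same way, using $\HH_\delta$. Every finite subset of $\RP^m$ lies in an affine chart, so the next three lemmas apply to them too.

\begin{lemma}\label{lem:size}
A $\delta$-circuit has at least $\delta+2$ points, with equality if and only if it is collinear.
\end{lemma}
\begin{proof}
Among at most $\delta+1$ points, each can be separated from the others by a product of at most $\delta$ affine functions. Any $\delta+2$ collinear points are dependent. If $X$ has $\delta+2$ points and $x,x',x''\in X$ are not collinear, one affine function vanishes at $x'$ and $x''$ but not at $x$. Multiplying it by $\delta-1$ others, we separate $x$ from the rest of $X$, which forces $\lambda_x=0$.
\end{proof}

The next lemma rests on the computation behind Terracini's lemma (see \cite{BO}).

\begin{lemma}\label{lem:dim}
Let $U\supset P_\delta$, and let $\mathcal C\subset(\R^m)^s$ be a semi-algebraic family of $\delta$-circuits with $s$ points. If $\theta_X(U)=0$ and $h(X,U)\ge h$ for all $X\in\mathcal C$, then $\dim\mathcal C\le(m+1)s-h-1$.
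\end{lemma}
\begin{proof}
Define $\Phi:(\R^m)^s\times(\R^*)^s\to U^*$ by $\Phi(x,\lambda)=\sum\lambda_i\ev_{x_i}$. The image of $d\Phi$ is spanned by the functionals $\ev_{x_i}$ and $\ev_{x_i}\circ\partial_k$, so its dimension is $h(X,U)$. The set $R=\{(x,\lambda):x\in\mathcal C,\ \Phi(x,\lambda)=0\}$ has dimension $\dim\mathcal C+1$. It contains a smooth submanifold of that dimension, whose tangent spaces lie in $\ker d\Phi$. Hence $\dim\mathcal C+1\le(m+1)s-h$.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $X$ be a $\delta$-circuit and put $h_a=h(X,P_a)$.
\begin{enumerate}
\item[{\rm(i)}] We have $h_\delta\ge m\delta+1$.
\item[{\rm(ii)}] If $X$ is not collinear and $\delta\ge2$, then $h_\delta\ge m(\delta+1)$.
\item[{\rm(iii)}] If $X$ is not collinear and $\delta\ge3$, then $h_\delta\ge m(\delta+1)+2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:growth}
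h_{a+1}\ge h_a+m\qquad(0\le a<\delta).
\end{equation}
The restrictions of $P_{a-1}$ and $P_a$ to $X$ are different. Otherwise they would be closed under multiplication by the coordinates, and would contain all functions on $X$. So some combination $\theta$ of evaluations on $X$ vanishes on $P_{a-1}$ but not on $P_a$. The $m$ functionals $\theta\circ\partial_k$ vanish on $P_a$. They are independent on $P_{a+1}$, since every non-zero directional derivative maps $P_{a+1}$ onto $P_a$. This proves \eqref{eq:growth}, and (i) follows because $h_0=1$.

Let $r$ be the dimension of the affine span of $X$. After homogenization, the elements of $P_2$ singular on $X$ are the quadratic forms whose kernel contains a fixed $(r+1)$-dimensional subspace. Hence
\begin{equation}\label{eq:h2}
h_2=\tbinom{m+2}{2}-\tbinom{m-r+1}{2}.
\end{equation}
This is $3m$ for $r=2$ and at least $4m-2$ for $r\ge3$. With \eqref{eq:growth} we obtain (ii).

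For (iii) it suffices to show that $h_3\ge4m+2$. Choose affine coordinates $y_1,\dots,y_m$ so that four points of $X$ project to four distinct non-collinear points of the $(y_1,y_2)$-plane. By Lemma \ref{lem:size} there is a $4$-dimensional space $B$ of quadratic polynomials in $y_1,y_2$ on which evaluation at these points is injective. Consider the polynomials
$$p=p_0(y_1,y_2)+\sum_{k\ge3}y_kb_k(y_1,y_2),\qquad\deg p_0\le3,\quad b_k\in B.$$
They form a space of dimension $10+4(m-2)=4m+2$. Suppose $p$ is singular on $X$. Differentiating in $y_k$ gives $b_k=0$. Then $p_0$ is singular at the four points, so it vanishes on every line through two of them. There are at least four such lines, and so $p_0=0$.
\end{proof}

For the restricted case we regard $g\in A_d(m-1,n)$ as a map $\R^m\to\R^{n+1}$ and put $U_g=P_{d-1}+\R g_0+\dots+\R g_n$.

\begin{lemma}\label{lem:rankg}
If $d\ge3$ and $X$ is a non-collinear $(d-1)$-circuit, then $h(X,U_g)\ge md+2$.
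\end{lemma}
\begin{proof}
For $d\ge4$ this follows from Lemma \ref{lem:rank}(iii). Let $d=3$. For distinct $x,x'\in X$ and $p\in P_3$, the coefficient of $t^3$ in $p(x'+t(x-x'))$ is a linear combination of the values and first derivatives of $p$ at $x$ and $x'$. It vanishes on $P_2$ and equals $g_k(x-x')$ for $p=g_k$. Hence $h(X,U_g)\ge h_2+\rho$, where $\rho\ge1$ is the dimension of the span of the vectors $g(x-x')$.

If $X$ is not planar, then $m\ge3$ and \eqref{eq:h2} gives $h_2+\rho\ge4m-1\ge3m+2$. If $X$ is planar, then $h_2=3m$ and we must exclude $\rho=1$. Four non-collinear points of a plane determine at least four directions, and a binary cubic with four roots is zero. So $\rho=1$ would mean that $g$ maps the whole plane of directions into a line. This is impossible, since $g$ is odd and vanishes only at the origin.
\end{proof}

\section{Finite-dimensional approximations.}\label{sec:approx}

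From now on we write
$$c=n-m-1\ge0,\qquad\mu=D(d;m,n)+1=c(d+1)+m(d-1)+2.$$

\subsection{Passing to spheres.}
We regard forms as functions on the unit sphere $S^m$, so that $\HH_d\subset\HH_{d+2}\subset\cdots$. Let $M$ be the space of continuous maps $f:S^m\to\R^{n+1}\setminus\{0\}$ with $f(-x)=(-1)^df(x)$. Let $M^1\subset M$ consist of the maps with values in $S^n$, and $M(g)\subset M$ of those equal to $g$ on the equator $z_m=0$.

\begin{lemma}\label{lem:spheres}
If $(M,A_d)$ is $(\mu-1)$-connected and $H_\mu(M,A_d;\Z/2)\ne0$, then Theorem \ref{thm:free} holds. The map $i_d'$ is the inclusion $A_d(m,n;g)\subset M(g)$ followed by a homotopy equivalence.
\end{lemma}
\begin{proof}
The natural map $M^1\to\Map_{[d]_2}(\RP^m,\RP^n)$ is a double covering. The map $j_d$ is covered by the map of double coverings $A_d/\R_{>0}\to M^1$, which is equivalent to $A_d\subset M$. So the homotopy fibres agree. By the transfer sequence, if the relative group $H_\mu(\ ;\Z/2)$ of $j_d$ were zero, so would be that of the covering map.

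Evaluation at $(1,0,\dots,0)$ is $GL_{n+1}(\R)$-equivariant, so it makes $(M,A_d)$ a pair of fibre bundles over $\R^{n+1}\setminus\{0\}$. The inclusion of the fibres is equivalent to $i_d$. So again the homotopy fibres agree, and the homology assertion follows from the relative Serre spectral sequence.

Finally, $M(g)$ is the product of $F(m,n;g)$ with the convex set of positive even functions that equal $|g|$ on the equator.
\end{proof}

\subsection{Exchanging one coordinate.}
We treat the free and the restricted case together. Fix a large integer $e\equiv d$ (mod $2$). We require that the values and first derivatives of a form of degree $e-1$ can be prescribed at any $\dim\HH_d+1$ points of $\RP^m$. Define affine spaces $V_k\subset W_k$ of functions on $S^m$ by
$$
\begin{array}{lll}
V_k=\HH_d,&W_k=\HH_e&\mbox{in the free case},\\
V_k=g_k+z_m\HH_{d-1},&W_k=g_k+z_m\HH_{e-1}&\mbox{in the restricted case}.
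\end{array}
$$
For $0\le j\le n+1$, let $Y_j$ be the open set of nowhere vanishing elements of
$$W_0\times\dots\times W_{j-1}\times V_j\times\dots\times V_n.$$
Thus $Y_0$ is $A_d$ or $A_d(m,n;g)$, and $Y_{n+1}$ is the corresponding space in degree $e$.

Fix $j\le n$. For $f\in Y_{j+1}$, let $f'$ be obtained by deleting the coordinate $f_j$. It lies in
$$B_j=W_0\times\dots\times W_{j-1}\times V_{j+1}\times\dots\times V_n,$$
and we write $Z(f')\subset S^m$ for its zero set.

\medskip\noindent{\bf Definition.}
An element $f'\in B_j$ is {\it bad} if there is a $\varphi\in W_j$ without zeros on $Z(f')$ such that no $p\in V_j$ satisfies $p\varphi>0$ on $Z(f')$. The bad elements form a semi-algebraic set $\Sigma_j\subset B_j$.

\begin{lemma}\label{lem:exchange}
Let $K$ be a compact polyhedron with $\dim K<\codim\Sigma_j$. Every map $F:K\to Y_{j+1}$ can be deformed into $Y_j$ by an arbitrarily small homotopy, followed by a homotopy that changes neither $F'$ nor the signs of $F_j$ on $Z(F')$. Throughout, $F^{-1}(Y_j)$ is mapped into $Y_j$.
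\end{lemma}
\begin{proof}
Approximate $F':K\to B_j$ by a piecewise linear map. The translations that make its image meet $\Sigma_j$ form a set of dimension at most $\dim\Sigma_j+\dim K<\dim B_j$. So a small linear homotopy of $F'$, with $F_j$ unchanged, makes $F'$ avoid $\Sigma_j$.

Now for every $t\in K$ there is a $p\in V_j$ with $pF_j(t)>0$ on $Z(F'(t))$. By compactness of $S^m$, the same $p$ works for all nearby $t$. The condition on $p$ is convex, so a partition of unity gives a continuous choice $p:K\to V_j$. The second homotopy moves $F_j(t)$ linearly to $p(t)$.
\end{proof}

\begin{prop}\label{prop:conn}
Suppose that $\codim\Sigma_j\ge\kappa$ for all $j$ and all large $e$. Then $(M,Y_0)$ in the free case, and $(M(g),Y_0)$ in the restricted case, is $(\kappa-1)$-connected.
\end{prop}
\begin{proof}
By the Weierstrass theorem, the union over $e$ of the spaces $Y_{n+1}$ is dense in $M$, respectively $M(g)$. In the restricted case one uses that a continuous function $u$ vanishing on the equator is the uniform limit of $z_m\cdot z_mu/(z_m^2+\varepsilon)$ as $\varepsilon\to0$.

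Let $F$ map a disc of dimension less than $\kappa$ to $M$ or $M(g)$, and its boundary to $Y_0$. Take a fine partition of unity $\{\rho_i\}$ on the disc and points $t_i\in\operatorname{supp}\rho_i$, with $t_i$ on the boundary whenever the support meets it. Let $f^i$ be a polynomial approximation of $F(t_i)$, equal to $F(t_i)$ if $t_i$ is on the boundary. The linear homotopy from $F$ to $\sum\rho_if^i$ is a homotopy of pairs, and it ends in $Y_{n+1}$ for some large $e$. Now apply Lemma \ref{lem:exchange} for $j=n,n-1,\dots,0$.
\end{proof}

We shall estimate $\codim\Sigma_j$ by the following count. Let $\mathcal C$ be a family as in Lemma \ref{lem:dim}. Suppose that vanishing on $X\in\mathcal C$ imposes $s$ independent conditions on each $W_k$, and that on each $V_k$ it either imposes $s-1$ or is impossible. Then the pairs $(f',X)\in B_j\times\mathcal C$ with $f'|_X=0$ form a set of dimension at most $\dim B_j-\gamma$, where
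\begin{equation}\label{eq:count}
\gamma=js+(n-j)(s-1)-\big((m+1)s-h-1\big)=c(s-1)+j-m+h.
\end{equation}
All our circuits have $s\le\dim\HH_d+1$. So only finitely many $s$ occur, and the condition on $W_k$ holds by the choice of $e$.

\subsection{The free case.}

\begin{prop}\label{prop:free}
In the free case, $\codim\Sigma_j\ge\mu$ for all $j$.
\end{prop}
\begin{proof}
Let $f'$ be bad, and let $\varphi$ be as in the definition. The compact set $\{\varphi(x)\ev_x:x\in Z(f')\}\subset\HH_d^*$ has $0$ in its convex hull, since otherwise a separating functional would be a form $p$ with $p\varphi>0$ on $Z(f')$. Choose a relation
\begin{equation}\label{eq:positive}
\sum_{i=1}^s\lambda_i\varphi(x_i)\ev_{x_i}=0,\qquad\lambda_i>0,\quad x_i\in Z(f'),
\end{equation}
with $s$ minimal. No two of the $x_i$ are equal or antipodal. Every linear relation among the $\ev_{x_i}$ is proportional to this one, for otherwise we could subtract a multiple of it and shorten \eqref{eq:positive}. Hence the $x_i$ define a $d$-circuit $X\subset\RP^m$, and $s\ge d+2$.

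If $j\ge1$, then \eqref{eq:count} with $h=md+1$ (Lemma \ref{lem:rank}(i)) gives $\gamma\ge c(d+1)+m(d-1)+2=\mu$.

Let $j=0$, so that all coordinates of $f'$ have degree $d$. Suppose that $X$ is collinear or that $d=1$. Then $f'$ vanishes on the unit sphere of the linear span of the $x_i$. This sphere is connected, so $\varphi$ has constant sign on it, and $d$ is even. Applying \eqref{eq:positive} to $1\in\HH_d$ gives a contradiction. Hence $X$ is not collinear, $m\ge2$ and $d\ge2$. By Lemma \ref{lem:rank}(ii) we may take $h=m(d+1)$, and then $\gamma\ge c(d+1)+md\ge\mu$.
\end{proof}

\subsection{The restricted case.}\label{sec:restricted}
Identify the open upper hemisphere with $\R^m=\{z_m=1\}$. Multiplying all functions there by $z_m^{-d}$ changes neither zeros nor signs, and turns $V_k$ into $g_k+P_{d-1}$. For a $(d-1)$-circuit $X\subset\R^m$ put
$$v(X)=(\theta_X(g_0),\dots,\theta_X(g_n))\in\R^{n+1}.$$
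An element of $V_k$ can vanish on $X$ only if $v_k(X)=0$. If $X$ lies on a line with direction $y$, then $\theta_X$ is a $d$-th divided difference, so $v(X)$ is a non-zero multiple of $g(y)\ne0$.

A linear automorphism $T$ of $\R^{n+1}$ maps the pair $(M(g),Y_0)$ homeomorphically onto the pair associated with $Tg$; the normalization at the base point plays no further role. Replacing $g$ by $Tg$ for a generic $T$, we may assume the following for all $j$ and $s$.
\begin{enumerate}
\item[(G1)] Let $\mathcal C_s'$ be the family of $(d-1)$-circuits with $s$ points and $v(X)\ne0$. Its subfamily defined by $v_{j+1}(X)=\dots=v_n(X)=0$ has dimension at most $\dim\mathcal C_s'-(n-j)$.
\item[(G2)] Zero is a regular value of $(g_{j+1},\dots,g_n):S^{m-1}\to\R^{n-j}$.
\end{enumerate}
Indeed, for a fixed $v\ne0$ the map $T\mapsto Tv$ is a submersion. So (G1) follows by counting dimensions in $\mathcal C_s'\times GL_{n+1}(\R)$, and (G2) by parametric transversality.

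\begin{prop}\label{prop:res}
In the restricted case, with $d\ne2$, $\codim\Sigma_j\ge\mu$ for all $j$.
\end{prop}
\begin{proof}
Suppose that $Z(f')\cap\R^m$ contains no $(d-1)$-circuit. Then it is a finite set on which $V_j$ takes arbitrary values, and every $\varphi\in W_j$ agrees on all of $Z(f')$ with an element of $V_j$. So a bad $f'$ vanishes on some $(d-1)$-circuit $X$, and $v_k(X)=0$ for $k>j$.

Consider first the circuits with $v(X)\ne0$. Here $s\ge d+1$, and we may take $h=m(d-1)+1$. By (G1) we gain $n-j$ in \eqref{eq:count}. The resulting codimension is at least
$$c(s-1)+n-m+m(d-1)+1=cs+m(d-1)+2\ge\mu.$$

If $v(X)=0$, then $X$ is not collinear. Hence $d\ge3$ and $s\ge d+2$. Moreover $\theta_X(U_g)=0$, so by Lemma \ref{lem:rankg} we may use \eqref{eq:count} with $U=U_g$ and $h=md+2$. This gives $\gamma\ge c(d+1)+m(d-1)+2=\mu$.
\end{proof}

Propositions \ref{prop:conn}, \ref{prop:free} and \ref{prop:res} show that $(M,A_d)$ is $(\mu-1)$-connected, and that so is $(M(g),A_d(m,n;g))$ for $d\ne2$.

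\section{Optimality.}\label{sec:optimal}

We now complete the proofs of Theorems \ref{thm:free} and \ref{thm:res}(i). By the result just proved, applied in degree $e$, the inclusion of $Y_{n+1}$ in $M$ or $M(g)$ is $(\mu+1)$-connected. So by Lemma \ref{lem:spheres} it remains to show that $H_\mu(Y_{n+1},Y_0;\Z/2)\ne0$. We shall use the following fact repeatedly.
\begin{enumerate}
\item[$(*)$] A form of degree $d$ with $d+1$ zeros on a line of $\RP^m$ vanishes on that line. In particular, it cannot take alternating signs at $d+2$ successive points of half a great circle.
\end{enumerate}

\begin{lemma}\label{lem:detect}
Let $\pi:\tilde\Omega\to Y_{n+1}$ be a proper smooth map from a manifold of dimension $\dim Y_{n+1}-\mu$, with image $\Omega$. Suppose that for some $j$:
\begin{enumerate}
\item[{\rm(a)}] $\Omega\cap Y_j=\emptyset$;
\item[{\rm(b)}] whether $f\in Y_{j+1}$ lies in $\Omega$ depends only on $f'$ and the signs of $f_j$ on $Z(f')$;
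\item[{\rm(c)}] some $f^0\in Y_{j+1}$ has exactly one preimage $\omega$, and $(d\pi_\omega)^{-1}(\Delta)=0$ for some $\mu$-dimensional subspace $\Delta\subset T_{f^0}Y_{j+1}$.
\end{enumerate}
Then $H_\mu(Y_{n+1},Y_0;\Z/2)\ne0$.
\end{lemma}
\begin{proof}
Intersection with $\pi$ defines a homomorphism $H_\mu(Y_{n+1},Y_{n+1}\setminus\Omega;\Z/2)\to\Z/2$. By (c) and properness, a small disc around $f^0$ in $f^0+\Delta$ meets $\pi$ once, transversally. Its boundary has dimension $\mu-1$. By Lemma \ref{lem:exchange} and (b), this boundary can be deformed into $Y_j$ without meeting the closed set $\Omega$. It can then be deformed into $Y_0$ inside $Y_j$, which misses $\Omega$ by (a). We obtain a disc with boundary in $Y_0$ and intersection number $1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:free}.}
Let $X$ be a set of $d+2$ collinear points in $\RP^m$. Its preimage $\hat X\subset S^m$ consists of $2d+4$ points on a great circle. Let $\tilde\Omega$ be the space of pairs $(f,X)$, with $f\in Y_{n+1}$, such that $f_0=0$ on $\hat X$ and $f/|f|$ takes opposite values at any two neighbouring points of $\hat X$. Put $\pi(f,X)=f$.

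The sets $X$ form a manifold of dimension $2(m-1)+d+2$. For each $X$, the condition is that the values of $f/|f|$ lie in an $(n-1)$-dimensional submanifold of $(S^n)^{d+2}$. Hence $\tilde\Omega$ is a manifold, and
$$\dim Y_{n+1}-\dim\tilde\Omega=n(d+2)-(n-1)-2(m-1)-(d+2)=\mu.$$
When $f$ ranges over a compact set, equicontinuity keeps neighbouring points of $\hat X$ apart. So $\pi$ is proper.

We apply Lemma \ref{lem:detect} with $j=1$. If $(f,X)\in\tilde\Omega$, then by $(*)$ each coordinate of $f$ that lies in $\HH_d$ vanishes on $\hat X$. This gives (a). It also shows that, for $f\in Y_2$, we have $(f,X)\in\tilde\Omega$ exactly when $f'$ vanishes on $\hat X$ and $f_1$ alternates in sign there. This gives (b).

For (c), put $(b,\eta)=(1,0)$ if $d$ is odd and $(b,\eta)=(z_0,(-1)^{(d+2)/2})$ if $d$ is even. With $w=z_0+\sqrt{-1}\,z_1$, define
\begin{gather*}
f^0_0=\operatorname{Im}w^{d+2},\qquad f^0_1=\operatorname{Re}w^{d+2}+\eta(z_2^2+\dots+z_m^2),\\
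f^0_k=bz_k\quad(2\le k\le m),\qquad f^0_k=0\quad(m<k\le n).
\end{gather*}
The common zeros of $f^0_2,\dots,f^0_n$ lie on the circle $C=\{z_2=\dots=z_m=0\}$ or, if $d$ is even, on the sphere $z_0=0$. On that sphere $\eta f^0_1>0$, and on $C$ we have $|f^0|=1$. So $f^0\in Y_2$. By $(*)$, the only $X$ with $(f^0,X)\in\tilde\Omega$ is given by the points $x_i\in C$ with angles $\vartheta_i=\pi i/(d+2)$, $0\le i\le d+1$.

Inside the space of $(n-1)$-tuples $(p_2,\dots,p_n)$ of forms of degree $d$ in $z_0,z_1$, regarded as functions on $C$, consider the subspace
$$\Lambda=\{(bL_2,\dots,bL_m,0,\dots,0):L_k\mbox{ a linear form in }z_0,z_1\}.$$
Let $\Delta$ be a complement of $\Lambda$. It has dimension $(n-1)(d+1)-2(m-1)=\mu$, and we view it as a space of variations of $f_2,\dots,f_n$.

Near $(f^0,X)$, the manifold $\tilde\Omega$ is given by $f_0(x_i)=0$ and $f_k(x_i)=u_kf_1(x_i)$ for $k\ge2$, where the $u_k$ do not depend on $i$. A variation of $X$ consists of variations $\dot\vartheta_i$ of the angles and a variation $\dot z_k=L_k$ $(2\le k\le m)$ of the line. Put $L_k=0$ for $k>m$. For $p\in\Delta$, the linearized equations are
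$$\dot\vartheta_i=0,\qquad(p_k+bL_k)(x_i)=(-1)^i\dot u_k.$$
By $(*)$ they imply $\dot u_k=0$ and $p_k+bL_k=0$ on $C$. Since $\Delta\cap\Lambda=0$, all $p_k$ and $L_k$ vanish. This proves (c), and hence Theorem \ref{thm:free}.\qed

\subsection{Proof of Theorem \ref{thm:res}(i).}
We keep the conventions of Section \ref{sec:restricted}. Let $j\le n$ be the least index such that $g_{j+1},\dots,g_n$ have a common zero on $S^{m-1}$. Then
$$u(y)=(0,\dots,0,g_j(y),\dots,g_n(y))$$
is non-zero for all $y\in S^{m-1}$, and $\langle u(y),g(y)\rangle>0$.

Write a set $X$ of $d+1$ collinear points of $\R^m$ as $x_i=x_0+t_iy$, with $y\in S^{m-1}$ and $0=t_0<\dots<t_d$. Let $\tilde\Omega$ be the space of pairs $(f,X)$, with $f\in Y_{n+1}$, such that
\begin{equation}\label{eq:alt}
f(x_i)\mbox{ is a positive multiple of }(-1)^{d+1-i}u(y)\qquad(0\le i\le d).
\end{equation}
This condition does not depend on the orientation of the line. As before $\tilde\Omega$ is a manifold, and $\dim Y_{n+1}-\dim\tilde\Omega=n(d+1)-2(m-1)-(d+1)=\mu$.

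On $S^m$, the points $-y,x_0,\dots,x_d,y$ lie in this order on half a great circle, and $\langle f,u(y)\rangle$ takes alternating signs at them. By $(*)$ this gives (a). If $f$ ranges over a compact set, the values of $\langle f,u(y)\rangle$ at these points are bounded away from $0$. So the points remain distinct in any limit. By $(*)$ the limiting half circle cannot lie in the equator, where $f=g$. Hence $\pi(f,X)=f$ is proper.

If $f\in Y_{j+1}$ satisfies \eqref{eq:alt}, then $(*)$ applied to $f_k$ gives $g_k(y)=0$ for $k>j$. So for $f\in Y_{j+1}$, condition \eqref{eq:alt} says that $g_k(y)=0$ for $k>j$, that $f'|_X=0$, and that $f_j(x_i)$ has the sign of $(-1)^{d+1-i}g_j(y)$. This gives (b).

For (c), let $N\subset\R^m$ be the cone defined by $g_{j+1}=\dots=g_n=0$. By (G2) it is smooth away from $0$, of dimension $m-n+j<j$. Fix a unit vector $y\in N$ and let $x_i=(i+1)y$, so that $t_i=i$. Put $f^0_k=g_k$ for $k>j$. Choose $(f^0_0,\dots,f^0_{j-1})$ generic among the tuples vanishing on $X$. Since $\dim N<j$, this tuple has no other zeros on $N$, and its differential is injective on each $T_{x_i}N$. Choose $f^0_j$ with the signs required on $X$. Then $f^0\in Y_{j+1}$, and $(f^0,X)$ is its only preimage.

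Near this point, $\tilde\Omega$ is given by $f_k(x_i)=0$ for $k<j$ and $f_k(x_i)=g_k(y)f_j(x_i)/g_j(y)$ for $k>j$. Let $\ell_k$ be the differential of $g_k$ at $y$. For $k>j$ we have $\ell_k(y)=0$, and $\dot x_i=\dot x_0+\dot t_iy+t_i\dot y$. So the linearized equations with $k>j$ are
\begin{equation}\label{eq:lin}
\dot f_k(x_i)+(1+t_i)^{d-1}\big(\ell_k(\dot x_0)+t_i\ell_k(\dot y)\big)-\frac{f^0_j(x_i)}{g_j(y)}\,\ell_k(\dot y)=0.
\end{equation}
Let $\dot f$ be tangent to $Y_{j+1}$, so that $\dot f_k\in P_{d-1}$. Take the $d$-th divided difference at $t_0,\dots,t_d$, whose weights $\lambda_i$ have the signs $(-1)^{d-i}$. The left side of \eqref{eq:lin} becomes
$$\beta\,\ell_k(\dot y),\qquad\beta=1-\sum_i\lambda_i\frac{f^0_j(x_i)}{g_j(y)}>1.$$

This has two consequences. First, $Y_{j+1}$ is transverse to $\pi$, because the linearized system is surjective. Indeed, for $k<j$ the values $\dot f_k(x_i)$ are arbitrary. For $k>j$ they fill the kernel of the divided difference, and the numbers $\ell_k(\dot y)$ are arbitrary by (G2). Second, $d\pi$ is injective. Indeed, if $\dot f=0$, then $\ell_k(\dot y)=0$ for $k>j$. So \eqref{eq:lin} gives $\dot x_i\in T_{x_i}N$, and the equations with $k<j$ give $\dot x_i=0$. We may therefore take for $\Delta$ a complement of the image of $d\pi$ that is tangent to $Y_{j+1}$. This proves (c), and hence Theorem \ref{thm:res}(i).\qed

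\section{Proof of Theorem \ref{thm:alg}.}\label{sec:alg}

Let $A$ be one of $A_d$, $A_d(m,n)$ and $A_d(m,n;g)$. In each case, a convex combination of elements of $A$ that has no zeros lies in $A$. Put $\nu(f)=f/|f|$ and $Q=\nu(A)\subset M^1$. The topology of $Q$ is given by the metric $\dist(\psi,\psi')$, the maximum over $x$ of the angle between $\psi(x)$ and $\psi'(x)$. We show that $\nu:A\to Q$ is a homotopy equivalence.

For each $\phi\in Q$ choose $f^\phi\in\nu^{-1}(\phi)$. The open sets $\{(\psi,t):\dist(\psi,\phi)<t\}$, $\phi\in Q$, cover the metric space $Q\times(0,1]$. Let $\{\rho_\phi\}$ be a locally finite partition of unity subordinate to this cover, and put
$$\sigma(\psi,t)=\sum_\phi\rho_\phi(\psi,t)f^\phi.$$
The non-zero vectors that make an angle less than $t\le1$ with $\psi(x)$ form a convex set. Hence $\sigma(\psi,t)\in A$ and
\begin{equation}\label{eq:close}
\dist(\nu\sigma(\psi,t),\psi)<t.
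\end{equation}
By \eqref{eq:close}, $\nu\sigma$ extends continuously to $t=0$ by the identity. So $\nu\circ\sigma(\cdot,1)\simeq\mathrm{id}_Q$. Also by \eqref{eq:close}, the segment from $f$ to $\sigma(\nu f,1)$ lies in $A$. So $\sigma(\cdot,1)\circ\nu\simeq\mathrm{id}_A$.

For $A=A_d(m,n)$, the space $Q$ projects homeomorphically onto $\Alg_d^*(\RP^m,\RP^n)$. Hence $\Psi_d$ is a homotopy equivalence.

For $A=A_d$, replace $\sigma(\psi,t)$ by $\frac12(\sigma(\psi,t)-\sigma(-\psi,t))$. This still satisfies \eqref{eq:close}, and both homotopies become equivariant for $\{\pm1\}$. So $A_d/\{\pm1\}\to Q/\{\pm1\}=\Alg_d(\RP^m,\RP^n)$ is a homotopy equivalence. It is the composite of $\Gamma_d$ with the homotopy equivalence $A_d/\{\pm1\}\to\tilde A_d(m,n)$, so $\Gamma_d$ is one as well.

For $A=A_d(m,n;g)$, the space $Q$ is homeomorphic to the image of $\Psi_d'$, and it remains to check surjectivity. Let $f\in A_d(m,n)$ represent an element of $\Alg_d(m,n;g)$. Then $f_kg_l=f_lg_k$ on $z_m=0$. If the $g_k$ have no common factor, the restriction of $f$ is a polynomial multiple of $g$. Comparing degrees and values at the base point shows that it equals $g$.\qed

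\section{Appendix. The case $d=2$.}

We prove Theorem \ref{thm:res}(ii). Put $a=n-m=c+1$.

\paragraph{The lower bound.}
By Proposition \ref{prop:conn} it suffices to show that $\codim\Sigma_j\ge3c+3$. As in Proposition \ref{prop:res}, the $1$-circuits with $v(X)\ne0$ contribute codimension at least $\mu\ge3c+3$.

Let $v(X)=0$. Then $s\ge4$, and the affine span $L$ of $X$ has dimension $s-2$. Let $\rho\ge1$ be the dimension of the span of the restrictions of the $g_k$ to the space of directions of $L$. An element of $U_g$ that is singular on $X$ vanishes on $L$, so $h(X,U_g)\ge m+1+\rho$. By \eqref{eq:count} we get $\gamma\ge3c+j+1+\rho$. This is enough unless $j=0$ and $\rho=1$, when we need to gain one more dimension.

In that case the restriction of $U_g$ to $L$ is spanned by the affine functions and one definite quadratic form. It has dimension $s$, while its restriction to $X$ has dimension $s-1$. So, up to a scalar, it contains exactly one non-zero element vanishing on $X$. The zero set of this element is an ellipsoid of positive dimension, and every $f'\in B_0$ that vanishes on $X$ vanishes on the ellipsoid. Moving $X$ slightly along the ellipsoid gives circuits of the same kind. Hence all non-empty fibres of the projection $(f',X)\mapsto f'$ have positive dimension, as required.

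\paragraph{The example.}
Let $g=(z_0^2+\dots+z_{m-1}^2,0,\dots,0)$. An element of $A_2(m,n;g)$ has the form $(f_0,z_ml)$, where $l:\R^{m+1}\to\R^n$ is linear. The elements with $f_0>0$ on $S^m\cap\ker l$ form an open set. This set is contractible: move $f_0$ linearly to $z_0^2+\dots+z_m^2$, and then $l$ to $0$.

If $\dim\ker l\ge2$, the sphere $S^m\cap\ker l$ is connected and meets the equator, so $f_0>0$ on it. Hence the complement of our open set consists of the elements for which $\ker l$ is spanned by a vector $(x,1)$ with $f_0(x,1)<0$. This is a closed submanifold of codimension $a$. It is homotopy equivalent to the Stiefel manifold $V_m(\R^n)$, whose mod $2$ Poincar\'e polynomial is $\prod_{i=a}^{n-1}(1+t^i)$. By the Thom isomorphism,
$$H_{3a}(A_2(m,n;g);\Z/2)\cong H_{2a}(V_m(\R^n);\Z/2).$$
This group has dimension $1$ if $a\le m-1$ and $0$ otherwise.

On the other hand, for $k\ge1$ we have
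$$H_k(\Omega^mS^n;\Z/2)\cong\bigoplus_{r\ge1}H_{k-ar}(C_r(\R^m);\Z/2),$$
where $C_r$ denotes the space of unordered configurations of $r$ points \cite{Va1}. For $k=3a$, the terms $r=3$ and $r=2$ are $\Z/2$ and $H_a(\RP^{m-1};\Z/2)$. Their total dimension exceeds the dimension found above by one. So $i_2'$ is not surjective on $H_{3a}(\ ;\Z/2)$.\qed

\medskip\noindent{\bf Remark.}
Each point of a $1$-circuit can be separated from the others by a product of two affine functions. So if the $g_k$ span all quadratic forms on $\R^m$, then $v(X)$ is never zero, and the proof of Theorem \ref{thm:res}(i) applies with $d=2$. For such $g$ the exact range is $D(2;m,n)=3(n-m)+m-2$.

\end{document}
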